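\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\En}{\mathcal E_n}
\newcommand{\Gp}{\mathcal G(p)}
\newcommand{\Fl}{\mathcal B}
\newcommand{\Isp}{I_{\mathrm{spin}}}
\newcommand{\at}{\mathfrak a_t}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\operatorname{tr}}
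\numberwithin{equation}{section}

\title[Cox rings and intersections of two spinor varieties]
{Cox Rings of Blow-ups of $\PP^{n-3}$ at $n$ Points and\\
Intersections of Two Spinor Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blow-up of $\PP^{n-3}$ at $n\ge5$ points in linearly general
position, and let $I_X$ be the ideal of relations among the $2^{n-1}$
generators of its Cox ring. We show that $I_X$ is the sum of two torus
translates of the ideal of the spinor variety. Sturmfels and Velasco
conjectured this for generic points and verified it for $n\le8$.
Our result holds for every configuration in linearly general position, and,
as a statement about the relations among the determinantal generators, it
holds in every characteristic. The proof combines a double cover of the
projective line with a Frobenius splitting obtained from the Steinberg
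character.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety $X$ whose Picard group is freely generated
by divisors $D_0,\dots,D_n$, the \emph{Cox ring} of $X$ is
\[
 \Cox(X):=\bigoplus_{m\in\ZZ^{n+1}}H^0(X,\,m_0D_0+\dots+m_nD_n).
\]
We are concerned with the blow-up $X$ of $\PP^{n-3}_{\mathbb C}$ at $n\ge5$
points in linearly general position. Castravet and Tevelev
\cite[Theorem~1.2]{CT} proved that $\Cox(X)$ has $2^{n-1}$ generators, which
correspond to the weights of a half-spin representation of
$\mathfrak{so}_{2n}$. For generic points, Sturmfels and Xu
\cite[Section~7]{SX} showed that the ideal $I_X$ of relations among these
generators is generated by quadrics.

The same ring occurs in several other areas. It is the invariant ring of
Nagata's action of a two-dimensional vector group \cite{CT}. Its Hilbert
function is related, through parabolic bundles of rank two on $\PP^1$, to the
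Verlinde formula. It also degenerates to the toric rings of the binary
phylogenetic models studied by Buczy\'nska and Wi\'sniewski \cite{BW}.
See \cite[Section~7]{SX} for the last two facts.

The question treated here comes from del Pezzo surfaces. Derenthal \cite{De}
and Serganova and Skorobogatov \cite{SS1} proved Batyrev's conjecture that the
universal torsor over a del Pezzo surface of degree $2$, $3$ or $4$ embeds
into the cone over a homogeneous space. The surface has moduli and the
homogeneous space does not, but Serganova and Skorobogatov \cite{SS2}
recovered the torsor by intersecting several torus translates of the cone.
For $n=5$, our variety $X$ is a del Pezzo surface of degree $4$, and the
homogeneous space is a spinor variety.

Sturmfels and Velasco \cite[Theorem~1.1]{SV} extended the embedding to all
$n$. They constructed an explicit family of torus translates
$a(c)\star\Isp$ of the ideal $\Isp$ of the spinor variety such that
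\begin{equation}\label{eq:SV}
 I_X\supseteq\sum_{c}a(c)\star\Isp .
\end{equation}
They conjectured that, for generic $X$, equality holds in \eqref{eq:SV} and
two summands suffice \cite[Section~1]{SV}. They confirmed this by computer for
$n\le8$, and to our knowledge it has remained open for all $n\ge9$.
We prove the conjecture for all $n$, without the assumption that $X$ is
generic.

Let $\kk$ be an algebraically closed field of arbitrary characteristic.
Let $\En$ be the set of subsets of $[n]:=\{1,\dots,n\}$ of even cardinality,
and let $S=\kk[q_A:A\in\En]$. For an alternating $n\times n$ matrix $M$ and
$A\in\En$, write $\Pf_A(M)$ for the Pfaffian of the principal submatrix
indexed by $A$, with $\Pf_\emptyset(M)=1$. The \emph{spinor ideal} $\Isp$ is
the kernel of
\begin{equation}\label{eq:spin}
 S\longrightarrow\kk[T,\,M_{ij}:i<j],\qquad q_A\longmapsto T\Pf_A(M).
\end{equation}
It is generated by quadrics in every characteristic \cite[Section~3.5]{BK}.

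For $x=(x_1,\dots,x_n)\in(\kk^2)^n$ with $x_i=(x_i^{(0)},x_i^{(1)})$, set
\[
 x_{ij}=\det(x_i,x_j)=x_i^{(0)}x_j^{(1)}-x_i^{(1)}x_j^{(0)},
 \qquad
 \Delta_A(x)=\prod_{i,j\in A,\ i<j}x_{ij}.
\]
We call $p\in(\kk^2)^n$ \emph{admissible} if $p_{ij}\ne0$ for all $i\ne j$.
Under Gale duality, admissible tuples correspond to configurations of $n$
points of $\PP^{n-3}$ in linearly general position. If $|A|=2r>0$, let
$\Psi_A(x,p)$ be the determinant of the $2r\times2r$ matrix with rows
\[
 \bigl(x_i^{(0)}\,\nu_r(p_i),\ x_i^{(1)}\,\nu_r(p_i)\bigr)\quad(i\in A),
 \qquad\text{where }\nu_r(u,v)=(u^{r-1},u^{r-2}v,\dots,v^{r-1}),
\]
and let $\Psi_\emptyset=1$. For admissible $p$, let $I_p$ be the kernel of
\[
 \varphi_p:S\longrightarrow\kk\bigl[T,\,x_i^{(0)},x_i^{(1)}:i\in[n]\bigr],
 \qquad q_A\longmapsto T\,\Psi_A(x,p).
\]
If $\kk=\mathbb C$ and $p$ is Gale dual to the points blown up, then
$S/I_p\cong\Cox(X)$ by \cite[Lemma~5.1]{SV}. (The generators used there are
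$T^{1-|A|/2}\Psi_A$. They are obtained from ours by the substitution
$x_i^{(1)}\mapsto x_i^{(1)}/T$, which does not change the relations.)

The translates in \eqref{eq:SV} come from Okada's identity
\cite[Theorem~4.7]{Ok}, in the homogeneous form of \cite[Theorem~3.1]{SV}:
\begin{equation}\label{eq:okada}
 \Pf_A\Bigl(\frac{x_{ij}\,y_{ij}}{p_{ij}}\Bigr)
 =\frac{\Psi_A(x,p)\,\Psi_A(y,p)}{\Delta_A(p)}.
\end{equation}
After clearing denominators this is a polynomial identity over $\ZZ$, so it is
valid over $\kk$. Let
\[
 \Gp=\{y\in(\kk^2)^n:\Psi_A(y,p)\ne0\text{ for all }A\in\En\}.
\]
For $y\in\Gp$, define an automorphism $\theta_y$ of $S$ and an ideal $J_y$ by
\[
 \theta_y(q_A)=\frac{\Psi_A(y,p)}{\Delta_A(p)}\,q_A,
 \qquad J_y=\theta_y(\Isp).
\]
By \eqref{eq:okada}, we have
\begin{equation}\label{eq:comp}
 \varphi_p(\theta_y(q_A))=T\Pf_A\Bigl(\frac{x_{ij}\,y_{ij}}{p_{ij}}\Bigr),
\end{equation}
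and hence $J_y\subset I_p$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $n\ge5$, and let $p\in(\kk^2)^n$ be any admissible tuple. Then the set of
pairs $(y,y')\in\Gp\times\Gp$ such that
\[
 I_p=J_y+J_{y'}
\]
is nonempty and Zariski open.
\end{theorem}

Sturmfels and Velasco fix a general $y$ and take the Pfaffians
\eqref{eq:comp} as generators. In these coordinates
$I_X=\theta_y^{-1}(I_p)$, and $a(c)\star\Isp=\theta_y^{-1}(J_c)$ is the
translate of $\Isp$ by $a(c)_A=\Psi_A(c,p)/\Psi_A(y,p)$. Thus
Theorem~\ref{thm:main} gives their conjecture in the following form.

\begin{corollary}\label{cor:SV}
Let $X$ be the blow-up of $\PP^{n-3}_{\mathbb C}$ at any $n\ge5$ points in
linearly general position. For a general pair $(y,c)$, we have
\[
 I_X=\Isp+a(c)\star\Isp .
\]
In particular, $\Spec\Cox(X)$ is the scheme-theoretic intersection of two
torus translates of the cone over the spinor variety.
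\end{corollary}

We do not use the quadratic generation theorem of \cite{SX}. On the contrary,
we obtain an extension of it to special configurations and to all
characteristics. Give $S$ the $\ZZ^{n+1}$-grading $\deg q_A=(1,\chi_A)$, where
$\chi_A\in\{0,1\}^n$ is the indicator vector of $A$.

\begin{corollary}\label{cor:quadratic}
For every admissible $p$, the ideal $I_p$ is generated by quadrics. The
multigraded Hilbert function of $S/I_p$ depends neither on $p$ nor on $\kk$.
\end{corollary}

We prove Theorem~\ref{thm:main} one multidegree at a time, using a special
pair $(y,y')$ that depends on the multidegree. The tuples $y$ and $y'$ are
lifts of $p$ along a double cover of $\PP^1$, and they differ in a single
entry. For such a pair, the two spinor varieties give an incidence variety
$\Gamma$, lying in a product of two spinor varieties for $\Spin_{2n-2}$, and
the translate of $\Gamma$ by a semisimple element $s$ acting on one factor.
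The element $s$ is regular exactly because $p$ is admissible. In positive
characteristic, regularity implies that the trace of $s$ on the Steinberg
module is nonzero, and this yields a Frobenius splitting compatible with both
varieties.

The last step rests on a criterion of Lauritzen and Thomsen \cite{LT}.
Splittings built from the invariant element in the tensor square of the
Steinberg module appear in work of Thomsen \cite{Th} and of He and Thomsen
\cite{HT}. The intersections we consider are analogous to the regular
semisimple Lusztig varieties, which Brosnan, Hong and Lee \cite{BHL} showed to
be Frobenius split.

In Section~\ref{sec:cover} we construct the special pair of translates.
Section~\ref{sec:split} gives the Frobenius splitting, for an arbitrary simply
connected semisimple group. Section~\ref{sec:int} determines the intersection
of the two translates as a set. In Section~\ref{sec:main} we combine these
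results to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:quadratic}.

\section{Two translates attached to a double cover}\label{sec:cover}

The determinant $\Psi_A(x,p)$ is linear in each vector $x_i$ with $i\in A$ and
does not involve the other $x_i$. Similarly, multiplying the $i$th row and
column of $M$ by $\lambda$ multiplies $\Pf_A(M)$ by $\lambda^{\chi_A(i)}$.
Hence $I_p$, $\Isp$ and $J_y$ are homogeneous for the $\ZZ^{n+1}$-grading.
We write a multidegree as $(k,d)$, where $k\in\ZZ$ and $d\in\ZZ^n$.

\begin{definition}\label{def:regular}
A tuple $t=(t_1,\dots,t_{n-1})\in(\kk^*)^{n-1}$ is \emph{regular} if
$t_i\ne t_j$ and $t_it_j\ne1$ for all $i\ne j$. For regular $t$, let $\tau_t$
be the automorphism of $S$ given by
\[
 \tau_t(q_A)=
 \begin{cases}
  q_A,& n\notin A,\\
  \bigl(\prod_{i\in A\setminus\{n\}}t_i\bigr)\,q_A,& n\in A.
 \end{cases}
\]
For $u=(u_1,\dots,u_{n-1})$ and $v=(v_1,\dots,v_{n-1})$, let $N_t(u,v)$ be the
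alternating $n\times n$ matrix with entries
\begin{equation}\label{eq:N}
 N_{ij}=\frac{u_iv_j-u_jv_i}{1-t_it_j}\quad(i<j<n),
 \qquad
 N_{in}=\frac{u_i}{t_i}\quad(i<n).
\end{equation}
Let $\at$ be the kernel of
\begin{equation}\label{eq:at}
 S\longrightarrow\kk[T,u,v],\qquad q_A\longmapsto T\Pf_A(N_t(u,v)).
\end{equation}
\end{definition}

If $z_i=t_i+t_i^{-1}$, then
\begin{equation}\label{eq:z}
 z_j-z_i=\frac{(t_j-t_i)(t_it_j-1)}{t_it_j}.
\end{equation}
Thus $t$ is regular if and only if $z_1,\dots,z_{n-1}$ are distinct.

\begin{proposition}\label{prop:cover}
For every admissible $p$, there exist $y,y'\in\Gp$ and a regular $t$ such that
\[
 J_y=\theta_y(\Isp),\qquad
 J_{y'}=\theta_y(\tau_t(\Isp)),\qquad
 I_p=\theta_y(\at).
\]
Every regular $t$ arises in this way from some admissible $p$.
\end{proposition}

\begin{proof}
Choose $e\in\kk^2$ with $\det(e,p_n)=1$. Since $p$ is admissible, we can write
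\[
 p_i=\lambda_i(e+z_ip_n)\qquad(i<n)
\]
with $\lambda_i\ne0$ and with $z_1,\dots,z_{n-1}$ distinct. Choose
$t_i,\mu_i\in\kk^*$ with
\[
 t_i+t_i^{-1}=z_i,\qquad \mu_i^2t_i=\lambda_i.
\]
Then $t$ is regular. Any given regular $t$ is obtained by taking $e=(1,0)$,
$p_n=(0,1)$ and $p_i=(1,t_i+t_i^{-1})$ for $i<n$.

Consider the quadratic map
\[
 \pi:\kk^2\longrightarrow\kk^2,\qquad
 \pi(\xi,\eta)=\xi\eta\,e+(\xi^2+\eta^2)\,p_n .
\]
It vanishes only at the origin, and so it is surjective. Set
\[
 y_i=y_i'=\mu_i(1,t_i)\quad(i<n),\qquad y_n=(0,1),\qquad y_n'=(-1,0).
\]
Then $\pi(y_i)=\pi(y_i')=p_i$ for all $i\in[n]$. For $i,j<n$, we have
\begin{equation}\label{eq:yij}
 y_{ij}=y'_{ij}=\mu_i\mu_j(t_j-t_i),\qquad
 y_{in}=\mu_i,\qquad y'_{in}=\mu_it_i .
\end{equation}

We first compute $\Psi_A(y,p)$ and $\Psi_A(y',p)$ for $|A|=2r>0$.
The entries of
\begin{equation}\label{eq:forms}
 \bigl(\xi\,\nu_r(\pi(\xi,\eta)),\ \eta\,\nu_r(\pi(\xi,\eta))\bigr)
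\end{equation}
are $2r$ binary forms of degree $2r-1$, and we claim that they are linearly
independent. Suppose that $\xi f(\pi)+\eta g(\pi)=0$, where $f$ and $g$ are
binary forms of degree $r-1$. Since $\pi$ is symmetric in $\xi$ and $\eta$, we
also have $\eta f(\pi)+\xi g(\pi)=0$. The determinant $\xi^2-\eta^2$ of this
system is a nonzero polynomial. Hence $f(\pi)=g(\pi)=0$, and $f=g=0$ because
$\pi$ is surjective. This proves the claim.

Let $\gamma_r\ne0$ be the determinant of the coefficient matrix of the forms
\eqref{eq:forms} in the basis
$\xi^{2r-1},\xi^{2r-2}\eta,\dots,\eta^{2r-1}$. The rows of the matrix defining
$\Psi_A(y,p)$ are the values of \eqref{eq:forms} at the vectors $y_i$ with
$i\in A$, and likewise for $y'$. The Vandermonde formula therefore gives
\[
 \Psi_A(y,p)=\gamma_r\Delta_A(y),\qquad \Psi_A(y',p)=\gamma_r\Delta_A(y').
\]
By \eqref{eq:yij}, these numbers are nonzero, so $y,y'\in\Gp$. Their ratio
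$\Psi_A(y',p)/\Psi_A(y,p)$ equals $1$ if $n\notin A$, and equals
$\prod_{i\in A\setminus\{n\}}t_i$ if $n\in A$. Hence
$\theta_{y'}=\theta_y\circ\tau_t$, which proves the formula for $J_{y'}$.

It remains to show that $\ker(\varphi_p\circ\theta_y)=\at$. By
\eqref{eq:comp}, this kernel consists of the polynomials that vanish at all
the points
\[
 \bigl(T\Pf_A(x_{ij}y_{ij}/p_{ij})\bigr)_{A\in\En},
 \qquad T\in\kk,\quad x\in(\kk^2)^n.
\]
By density, it is enough to use those $x$ with $x_n\ne0$. Since the $x_{ij}$
are $\mathrm{SL}_2$-invariant, it is then enough to use those with
$x_n=(0,1)$. Write such an $x$ as $x_i=\mu_i(u_i,-v_i)$ for $i<n$. For
$i<j<n$, we have $p_{ij}=\lambda_i\lambda_j(z_j-z_i)$, and \eqref{eq:z} and
\eqref{eq:yij} give
\[
 x_{ij}=-\mu_i\mu_j(u_iv_j-u_jv_i),\qquad
 \frac{y_{ij}}{p_{ij}}=\frac1{\mu_i\mu_j(t_it_j-1)}.
\]
For $i<n$, we have $p_{in}=\lambda_i$, and so
\[
 x_{in}=\mu_iu_i,\qquad \frac{y_{in}}{p_{in}}=\frac1{\mu_it_i}.
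\]
Thus the matrix $(x_{ij}y_{ij}/p_{ij})$ is $N_t(u,v)$, as required.
\end{proof}

\begin{corollary}\label{cor:incl}
For every regular $t$, the ideal $\at$ is a $\ZZ^{n+1}$-graded prime ideal
containing no variable, and
\[
 \Isp+\tau_t(\Isp)\subset\at .
\]
\end{corollary}

\begin{proof}
Choose $p,y,y'$ as in Proposition~\ref{prop:cover}. The ideal $I_p$ is graded
and prime, and it contains $J_y+J_{y'}$. It contains no variable because
$\Gp\ne\emptyset$. Now apply $\theta_y^{-1}$.
\end{proof}

\section{A Frobenius splitting for a regular translate}\label{sec:split}

In this section, $\kk$ has characteristic $\ell>0$. Let $Y$ be a smooth
projective variety with absolute Frobenius morphism $F$. A \emph{Frobenius
splitting} of $Y$ is an $\mathcal O_Y$-linear map
$F_*\mathcal O_Y\to\mathcal O_Y$ that sends $1$ to $1$. A closed subscheme with
ideal sheaf $\mathcal I$ is \emph{compatible} with the splitting if
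$F_*\mathcal I$ is mapped into $\mathcal I$. The $\mathcal O_Y$-linear maps
$F_*\mathcal O_Y\to\mathcal O_Y$ correspond to the global sections of
$\omega_Y^{1-\ell}$. We use the following standard properties of a fixed
splitting.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} Compatible subschemes are reduced. Their irreducible
components, finite unions and scheme-theoretic intersections are compatible
\cite[Proposition~1.2.1]{BK}.
\item\label{F2} If the splitting is given by the $(\ell-1)$st power of a
section of $\omega_Y^{-1}$, then the zero scheme of that section is compatible
\cite[Theorem~1.4.10]{BK}.
\item\label{F3} If $f:Y\to Y'$ is a morphism of projective varieties with
$f_*\mathcal O_Y=\mathcal O_{Y'}$, then $Y'$ inherits a splitting, and the
images of compatible subschemes are compatible with it
\cite[Lemma~1.1.8]{BK}.
\item\label{F4} If $\mathcal I$ is the ideal sheaf of a compatible subscheme
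and $\mathcal M$ is an ample line bundle, then
$H^1(Y,\mathcal I\otimes\mathcal M)=0$ \cite[Theorem~1.2.8]{BK}.
\end{enumerate}

Let $G$ be a simply connected semisimple group with a Borel subgroup $B$,
a maximal torus $H\subset B$ and Weyl group $W$. Let $\rho$ be half the sum of
the positive roots. Let $\mathcal L$ be the corresponding ample line bundle on
$\Fl=G/B$, so that $\mathcal L^2=\omega_\Fl^{-1}$. The \emph{Steinberg module}
$\St=H^0(\Fl,\mathcal L^{\ell-1})$ is irreducible and self-dual
\cite[Section~2.3]{BK}. Fix a nondegenerate invariant bilinear form $\beta$ on
it. The criterion of Lauritzen and Thomsen \cite{LT} reads as follows; see
also \cite[Corollary~2.3.5]{BK}.
\begin{enumerate}[label=\textup{(F\arabic*)},start=5]
\item\label{F5} For $f,g\in\St$, the section $fg$ of $\omega_\Fl^{1-\ell}$ is a
nonzero multiple of a splitting if and only if $\beta(f,g)\ne0$.
\end{enumerate}

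An element $s\in H$ is \emph{regular} if $\alpha(s)\ne1$ for every root
$\alpha$. If $\Gamma$ is a subset of a product of two $G$-varieties, we write
\[
 \Gamma_s=\{(\xi,\eta):(\xi,s\eta)\in\Gamma\}.
\]

\begin{proposition}\label{prop:split}
Let $P,P'\supset B$ be parabolic subgroups, and let
$\Gamma\subset G/P\times G/P'$ be an irreducible closed subvariety that is
stable under the diagonal action of $G$. If $s\in H$ is regular, then
$G/P\times G/P'$ has a Frobenius splitting with which both $\Gamma$ and
$\Gamma_s$ are compatible.
\end{proposition}

\begin{proof}
Let $D\subset\Fl\times\Fl$ be the complement of the open $G$-orbit, regarded as
a reduced divisor. Its restriction to a fiber of either projection is a
translate of the sum of the Schubert divisors. Hence $D$ is the zero divisor of
a section $\sigma$ of $\mathcal L\boxtimes\mathcal L$. This section is
$G$-invariant, since $G$ has no nontrivial characters. The section
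$\sigma'=(1,s^{-1})\cdot\sigma$ has zero divisor $D_s$.

We apply \ref{F5} to the group $G\times G$, whose Steinberg module is
$\St\otimes\St$, and to the elements $\sigma^{\ell-1}$ and
$(\sigma')^{\ell-1}$. Choose bases $(e_i)$ and $(e_i^*)$ of $\St$ with
$\beta(e_i,e_j^*)=\delta_{ij}$. By Schur's lemma, the space
$(\St\otimes\St)^G$ is spanned by $\sum_ie_i\otimes e_i^*$. After rescaling
$\sigma$, we therefore have
\[
 \sigma^{\ell-1}=\sum_ie_i\otimes e_i^*,\qquad
 (\sigma')^{\ell-1}=\sum_je_j\otimes s^{-1}e_j^*.
\]
Since $\sum_i\beta(e_i,e_j)e_i^*=e_j$, it follows that
\begin{align*}
 (\beta\otimes\beta)\bigl(\sigma^{\ell-1},(\sigma')^{\ell-1}\bigr)
 &=\sum_{i,j}\beta(e_i,e_j)\,\beta(e_i^*,s^{-1}e_j^*)\\
 &=\sum_j\beta(e_j,s^{-1}e_j^*)=\tr(s^{-1}\mid\St).
\end{align*}
By Weyl's formula, the character of $\St$ is
\[
 \prod_{\alpha>0}
 \frac{e^{\ell\alpha/2}-e^{-\ell\alpha/2}}{e^{\alpha/2}-e^{-\alpha/2}}
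 =e^{(\ell-1)\rho}\prod_{\alpha>0}
 \bigl(1+e^{-\alpha}+\dots+e^{-(\ell-1)\alpha}\bigr).
\]
In characteristic $\ell$, we have $1+z+\dots+z^{\ell-1}=(z-1)^{\ell-1}$. Hence
\[
 \tr(s^{-1}\mid\St)
 =\rho(s)^{1-\ell}\prod_{\alpha>0}(\alpha(s)-1)^{\ell-1}\ne0 .
\]
Thus a nonzero multiple of $(\sigma\sigma')^{\ell-1}$ splits $\Fl\times\Fl$.
By \ref{F2} and \ref{F1}, every irreducible component of $D$ and of $D_s$ is
compatible with this splitting.

The closures $O^w$ of the $G$-orbits in $\Fl\times\Fl$ are indexed by $w\in W$,
and inclusion among them is the Bruhat order. We show by induction on the
codimension that $O^w$ and $(O^w)_s$ are compatible. This is clear in
codimension $0$, and we have just proved it in codimension $1$. Suppose that
$O^w$ has codimension at least $2$. Then $w$ is the bottom of a Bruhat interval
of length two, and such an interval has two middle elements $w_1,w_2$.
For dimension reasons, $O^w$ is an irreducible component of
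$O^{w_1}\cap O^{w_2}$. Likewise, $(O^w)_s$ is an irreducible component of
$(O^{w_1})_s\cap(O^{w_2})_s$. Now \ref{F1} completes the induction.

The inverse image of $\Gamma$ in $\Fl\times\Fl$ is irreducible, closed and
$G$-stable, so it is some $O^w$. The inverse image of $\Gamma_s$ is then
$(O^w)_s$. The assertion follows from \ref{F3}.
\end{proof}

\begin{corollary}\label{cor:sum}
In the situation of Proposition~\ref{prop:split}, let $f$ be a section of an
ample line bundle $\mathcal M$ on $G/P\times G/P'$ that vanishes on the set
$\Gamma\cap\Gamma_s$. Then $f=f_1+f_2$, where $f_1$ and $f_2$ are sections of
$\mathcal M$ vanishing on $\Gamma$ and on $\Gamma_s$, respectively.
\end{corollary}

\begin{proof}
Let $\mathcal I$ and $\mathcal I'$ be the ideal sheaves of $\Gamma$ and
$\Gamma_s$. By \ref{F1}, the ideal sheaf $\mathcal I+\mathcal I'$ is radical.
Hence $f$ is a section of $(\mathcal I+\mathcal I')\otimes\mathcal M$.
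Tensor the exact sequence
\[
 0\longrightarrow\mathcal I\cap\mathcal I'
 \longrightarrow\mathcal I\oplus\mathcal I'
 \longrightarrow\mathcal I+\mathcal I'\longrightarrow0
\]
with $\mathcal M$. By \ref{F1} and \ref{F4}, we have
$H^1((\mathcal I\cap\mathcal I')\otimes\mathcal M)=0$, so $f$ lifts to a section
of the middle term.
\end{proof}

\section{The intersection of the two translates}\label{sec:int}

The characteristic of $\kk$ is again arbitrary. We regard $S$ as the
coordinate ring of $\bigwedge^{\mathrm{even}}\kk^n$, where $q_A$ is the
coefficient of $e_A=\bigwedge_{i\in A}e_i$. There is a decomposition
\[
 \textstyle\bigwedge^{\mathrm{even}}\kk^n=V^+\oplus V^-,\qquad
 V^+=\bigwedge^{\mathrm{even}}\kk^{n-1},\qquad
 V^-=\bigl(\bigwedge^{\mathrm{odd}}\kk^{n-1}\bigr)\wedge e_n .
\]
It defines a bigrading of $S$, in which an element of multidegree $(k,d)$ has
bidegree $(k-d_n,d_n)$.

We recall some classical facts on spinors; see \cite[Chapters II and III]{Ch}.
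The zero set of $\Isp$ is the cone of even pure spinors, and it is stable under
$\Spin_{2n}$. The subgroup $G=\Spin_{2n-2}$ acts on $V^+$ and $V^-$ by its two
half-spin representations. Each of the two components of a pure spinor is
either zero or a pure spinor for $G$. The varieties
$\Sigma^\pm\subset\PP(V^\pm)$ of pure spinors for $G$ are of the form $G/P^\pm$,
and they are embedded by complete linear systems. By the projective normality
of flag varieties \cite[Section~3.5]{BK}, the restriction map
\begin{equation}\label{eq:surj}
 S_{(a,b)}\longrightarrow H^0\bigl(\Sigma^+\times\Sigma^-,\mathcal O(a,b)\bigr)
\end{equation}
is surjective in every bidegree $(a,b)$ with $a,b\ge1$.

Let $H\subset G$ be the standard maximal torus. Every $t\in(\kk^*)^{n-1}$
defines a diagonal element of $\mathrm{SO}_{2n-2}$ with eigenvalues
$t_i^{\pm1}$, and this element lifts to some $s\in H$. Up to a scalar
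independent of $A$, the element $s$ multiplies $e_A$ by
$\prod_{i\in A\setminus\{n\}}t_i$. The roots of $G$ take the values
$t_i^{\pm1}t_j^{\pm1}$ with $i\ne j$ at $s$. Hence $s$ is regular if and only if
$t$ is regular in the sense of Definition~\ref{def:regular}.

Fix a regular $t$ and a lift $s$. Let $\Gamma$ and $Y_t$ be the subvarieties of
$\PP(V^+)\times\PP(V^-)$ defined by $\Isp$ and $\at$, respectively. By the facts
above, $\Gamma$ is an irreducible $G$-stable subvariety of
$\Sigma^+\times\Sigma^-$, and $\tau_t(\Isp)$ defines $\Gamma_s$. The ideals
$\Isp$, $\tau_t(\Isp)$ and $\at$ are bigraded primes containing no variable.
Therefore a bihomogeneous polynomial belongs to one of them if and only if it
vanishes on $\Gamma$, $\Gamma_s$ or $Y_t$, respectively.

\begin{theorem}\label{thm:set}
As sets, $\Gamma\cap\Gamma_s=Y_t$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:incl} gives $Y_t\subset\Gamma\cap\Gamma_s$. For an even
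subset $A\subset[n-1]$, let
\[
 Z_A(s)=\Gamma\cap\Gamma_s\cap\{q_A\ne0\}.
\]
These open subsets cover $\Gamma\cap\Gamma_s$. We show that each of them is
irreducible and contained in $Y_t$.

\medskip
\noindent{\bf Case 1} ($A=\emptyset$).
Represent a point of $Z_\emptyset(s)$ by a vector $q=(q_C)_{C\in\En}$ with
$q_\emptyset=1$. For $|C|=2r>0$, the polynomial
$q_\emptyset^{r-1}q_C-\Pf_C(q_{ij})$ belongs to $\Isp$. Hence $q_C=\Pf_C(M)$ for
all $C$, where $M$ is the alternating matrix with $M_{ij}=q_{ij}$ for $i<j$.
Set
\[
 u_i=t_iM_{in}\qquad(i<n).
\]
The component of $q$ in $V^-$ is nonzero, so $u\ne0$.

Let $q'$ be obtained from $q$ by multiplying $q_C$ by
$\prod_{i\in C\setminus\{n\}}t_i$ whenever $n\in C$. Since our point lies on
$\Gamma_s$, the vector $q'$ is also a zero of $\Isp$. Thus $q'_C=\Pf_C(M')$,
where $M'_{ij}=M_{ij}$ for $i,j<n$ and $M'_{in}=u_i$. For $C=\{i,j,h,n\}$ with
$i<j<h<n$, the equation $q'_C=t_it_jt_h\,q_C$ becomes
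\[
 (1-t_it_j)M_{ij}\,u_h-(1-t_it_h)M_{ih}\,u_j+(1-t_jt_h)M_{jh}\,u_i=0 .
\]
In other words, $\Omega\wedge u=0$, where
\[
 \Omega=\sum_{i<j<n}(1-t_it_j)M_{ij}\,e_i\wedge e_j .
\]
Since $u\ne0$, there is a vector $v\in\kk^{n-1}$ with $\Omega=u\wedge v$.
Comparing with \eqref{eq:N}, we find that $M=N_t(u,v)$. Hence the point lies on
$Y_t$.

Conversely, for every pair $(u,v)$ with $u\ne0$, the Pfaffians of $N_t(u,v)$
give a point of $Y_t$ with $q_\emptyset\ne0$, and hence a point of
$Z_\emptyset(s)$. Thus $Z_\emptyset(s)$ is the image of
$(\kk^{n-1}\setminus\{0\})\times\kk^{n-1}$ under a morphism, and so it is
irreducible.

\medskip
\noindent{\bf Case 2} ($A\ne\emptyset$).
The Weyl group permutes the weight spaces of $V^+$ transitively. Choose $w$ in
the normalizer of $H$ such that $we_A$ is a multiple of $e_\emptyset$. Since
$\Gamma$ is $G$-stable, we have $w\Gamma_s=\Gamma_{wsw^{-1}}$, and therefore
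\[
 w\,Z_A(s)=Z_\emptyset(wsw^{-1}).
\]
The element $wsw^{-1}\in H$ is regular. By Case~1 applied to this element,
$Z_A(s)$ is irreducible.

The prime ideal $\at$ contains neither $q_A$ nor $q_\emptyset$, so $Y_t$ has a
point at which both are nonzero. Hence $Z_A(s)\cap Z_\emptyset(s)$ is a
nonempty open subset of $Z_A(s)$, and it is therefore dense in $Z_A(s)$. By
Case~1, it is contained in the closed set $Y_t$. Thus $Z_A(s)\subset Y_t$.
\end{proof}

\section{The Cox ideal}\label{sec:main}

We now pass from the equality of sets in Theorem~\ref{thm:set} to an equality
of ideals.

\begin{theorem}\label{thm:two}
Let $t$ be regular, and let $(k,d)$ be a multidegree with $0<d_n<k$. Then
\[
 (\at)_{(k,d)}=\bigl(\Isp+\tau_t(\Isp)\bigr)_{(k,d)}.
\]
The dimension of this space depends neither on $t$ nor on $\kk$.
\end{theorem}

\begin{proof}
The inclusion $\supset$ is Corollary~\ref{cor:incl}. We first prove the reverse
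inclusion in positive characteristic. Let $f\in(\at)_{(k,d)}$. It has bidegree
$(a,b)=(k-d_n,d_n)$ with $a,b\ge1$, so $\mathcal O(a,b)$ is ample on
$\Sigma^+\times\Sigma^-$. By Theorem~\ref{thm:set}, $f$ vanishes on
$\Gamma\cap\Gamma_s$. By Corollary~\ref{cor:sum} and the surjectivity of
\eqref{eq:surj}, there are polynomials $f_1\in\Isp$ and $f_2\in\tau_t(\Isp)$ of
bidegree $(a,b)$ such that $f-f_1-f_2$ vanishes on $\Sigma^+\times\Sigma^-$.
In particular, $f-f_1-f_2$ vanishes on $\Gamma$, and so it belongs to $\Isp$.
Hence $f\in\Isp+\tau_t(\Isp)$.

For the remaining assertions, regard $t_1,\dots,t_{n-1}$ as indeterminates, and
let
\[
 \Lambda=\ZZ\bigl[t_i^{\pm1},\ (t_i-t_j)^{-1},\ (1-t_it_j)^{-1}:i\ne j\bigr].
\]
A regular tuple over $\kk$ is the same as a ring homomorphism $\Lambda\to\kk$.
Let $L$ be the free abelian group on the monomials of multidegree $(k,d)$, and
let $E\subset L$ be the kernel of the substitution \eqref{eq:spin}. Then $E$ is
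a direct summand of $L$, and $E\otimes\kk\subset(\Isp)_{(k,d)}$, with equality
in characteristic $0$. By projective normality, $(S/\Isp)_{(k,d)}$ is a weight
space in the space of sections of $\mathcal O(k)$ on the spinor variety. Its
dimension is given by Weyl's character formula in every characteristic
\cite[Chapter~3]{BK}. Hence $E\otimes\kk=(\Isp)_{(k,d)}$ for every $\kk$.

Consider the $\Lambda$-linear maps
\[
 (E\oplus E)\otimes\Lambda
 \xrightarrow{\ \psi_1\ }L\otimes\Lambda
 \xrightarrow{\ \psi_2\ }\Lambda[T,u,v],
\]
where $\psi_1(f,g)=f+\tau_t(g)$ and $\psi_2$ is given by \eqref{eq:at}. After any
specialization $\Lambda\to\kk$, the image of $\psi_1$ is
$(\Isp+\tau_t(\Isp))_{(k,d)}$ and the kernel of $\psi_2$ is $(\at)_{(k,d)}$. For
$\mathfrak q\in\Spec\Lambda$, let $r_i(\mathfrak q)$ be the rank of $\psi_i$ over
the residue field of $\mathfrak q$. By Corollary~\ref{cor:incl},
\begin{equation}\label{eq:ranks}
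 r_1(\mathfrak q)+r_2(\mathfrak q)\le\operatorname{rank}L .
\end{equation}
If $\mathfrak m$ is a maximal ideal, then its residue field is finite, and so
equality holds in \eqref{eq:ranks} for $\mathfrak m$ by the first paragraph.
Given any $\mathfrak q$, choose a maximal ideal $\mathfrak m\supset\mathfrak q$.
Ranks do not increase under specialization, so
\[
 r_i(\mathfrak m)\le r_i(\mathfrak q)\le r_i((0))\qquad(i=1,2).
\]
By \eqref{eq:ranks} for the zero ideal, all these inequalities are equalities.
Thus $r_1$ and $r_2$ are constant on $\Spec\Lambda$, and equality always holds
in \eqref{eq:ranks}. This proves both assertions.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $p$ be admissible. For every multidegree $(k,d)$, the set
\[
 U_{(k,d)}=\bigl\{(y,y')\in\Gp\times\Gp:
 (J_y+J_{y'})_{(k,d)}=(I_p)_{(k,d)}\bigr\}
\]
is nonempty and open. Moreover, $\dim(I_p)_{(k,d)}$ depends neither on $p$ nor
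on $\kk$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_m$ be a basis of $(\Isp)_{(k,d)}$. The vectors $\theta_y(f_i)$
and $\theta_{y'}(f_i)$ lie in the fixed space $(I_p)_{(k,d)}$ and depend
polynomially on $(y,y')$. The set $U_{(k,d)}$ is the locus where they span this
space, and so it is open.

Suppose that there is no index $j$ with $0<d_j<k$. Then $S_{(k,d)}$ is zero or
is spanned by a power of one variable. Since $I_p$ is a prime ideal containing
no variable, we have $(I_p)_{(k,d)}=0$. Hence $U_{(k,d)}=\Gp\times\Gp$, which is
nonempty by Proposition~\ref{prop:cover}.

Suppose now that $0<d_j<k$ for some $j$. We reduce to the case $j=n$ by
relabeling. Let $w$ be a permutation of $[n]$, acting on tuples by
$(wx)_{w(i)}=x_i$ and similarly on matrices. For $A=\{a_1<\dots<a_{2r}\}$, let
$\varepsilon_A$ be the sign of the permutation that sorts
$w(a_1),\dots,w(a_{2r})$. Then
\begin{gather*}
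 \Psi_{w(A)}(wx,wp)=\varepsilon_A\Psi_A(x,p),\qquad
 \Delta_{w(A)}(wp)=\varepsilon_A\Delta_A(p),\\
 \Pf_{w(A)}(wM)=\varepsilon_A\Pf_A(M).
\end{gather*}
Hence the automorphism $q_A\mapsto\varepsilon_Aq_{w(A)}$ preserves $\Isp$, maps
$I_p$ to $I_{wp}$, and maps $J_y$ to the ideal $J_{wy}$ associated with $wp$.
We may therefore assume that $j=n$.

Choose $y$, $y'$ and $t$ as in Proposition~\ref{prop:cover}. Applying $\theta_y$
to the equality in Theorem~\ref{thm:two} shows that $(y,y')\in U_{(k,d)}$.
Moreover, $\dim(I_p)_{(k,d)}=\dim(\at)_{(k,d)}$, which is independent of $t$ and
$\kk$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadratic}]
By Lemma~\ref{lem:degree}, every multihomogeneous element of $I_p$ lies in
$J_y+J_{y'}$ for some pair $(y,y')$. The ideals $J_y$ and $J_{y'}$ are contained
in $I_p$ and are generated by quadrics. Hence $I_p$ is generated by quadrics.
The statement on the Hilbert function is the last assertion of
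Lemma~\ref{lem:degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:quadratic}, the inclusion $J_y+J_{y'}\subset I_p$ is an
equality if and only if it is an equality in degree two. Hence the set in the
theorem is
\[
 \bigcap_{d\in\{0,1,2\}^n}U_{(2,d)} .
\]
By Lemma~\ref{lem:degree}, this is a finite intersection of nonempty open
subsets of the irreducible variety $\Gp\times\Gp$. It is therefore nonempty and
open.
\end{proof}

\begin{remark}
The number of summands in Theorem~\ref{thm:main} cannot be reduced. Indeed,
$\dim S/J_y=\binom n2+1$, whereas \eqref{eq:at} gives
$\dim S/I_p=\dim S/\at\le2n-1$. For $n\ge5$ the second number is smaller than
the first, so $I_p\ne J_y$ for every $y\in\Gp$.
\end{remark}

\end{document}
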